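\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\CW}{\mathcal W}
\newcommand{\CH}{\mathcal H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shellability of products of admissible sets]{Shellability of Products of Admissible Sets and Bruhat Intervals}
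\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a dominant coweight and $y$ any element of the Iwahori--Weyl group. We prove that the product of $\Adm(\mu)$ with the Bruhat interval below $y$, with a top element added, is dual EL-shellable at every parahoric level. The case $y=1$ is G\"ortz's conjecture, proved by He--Yu and He--Schremmer--Yu. We deduce this from the shellability of all intervals in a global Bruhat order with any number of legs, and we show that these intervals are spheres or balls. The proof counts increasing chains in the affine $0$-Hecke algebra. We also prove the conjecture of He and Yu on the EKOR posets of basic loci of Coxeter type, and show that the poset of all EKOR strata need not be shellable.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Admissible sets and local models}
Let $\tW$ be the Iwahori--Weyl group of a based root datum and $\mu$ a dominant coweight. The Schubert cells in the special fiber of a local model of parahoric level $K$ are indexed by $\Adm(\mu)^K=\Adm(\mu)\cap\tW^K$, where $\Adm(\mu)$ is the admissible set of Kottwitz and Rapoport \cite{KR00}. G\"ortz \cite{Go01} observed that a shelling of this poset would make the special fiber Cohen--Macaulay. Haines and Richarz \cite{HR23} later obtained Cohen--Macaulayness in most cases by Frobenius splitting.

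The combinatorial problem was solved recently. For a poset $Q$, let $\widehat Q$ be $Q$ with a greatest element $\hat1$ added. He and Yu \cite{HY25} proved that $\widehat{\Adm(\mu)}$ is dual EL-shellable, and He, Schremmer and Yu \cite{HSY26} proved the same for $\widehat{\Adm(\mu)^K}$ for all $K$. Both proofs use the quantum Bruhat graph. Both papers conjecture an analogous statement for basic loci of Coxeter type.

\subsection{Products and several legs}
For $y\in\tW$, put
\[
\Adm(\mu,y)=\{uv\mid u\le y,\ v\in\Adm(\mu)\}.
\]
Every finite product of admissible sets and lower Bruhat intervals, taken in any order, has this form. These sets therefore index the images of all convolutions of admissible loci and Schubert varieties.

They fit together into one poset. Fix dominant coweights $\mu_1,\dots,\mu_n$, and write $\mu_J=\sum_{j\in J}\mu_j$. Let $\CW$ be the set of pairs $(J,y)$ with $J\subseteq\{1,\dots,n\}$ and $y\in\tW$. We define the \emph{global Bruhat order} by
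\begin{equation}\label{eq:order}
(I,w)\le(J,y)\iff I\subseteq J\ \text{ and }\ w\in\Adm(\mu_{J\setminus I},y).
\end{equation}
Let $\CW^K$ be the subposet of pairs with $y\in\tW^K$. The definition is modeled on the Beilinson--Drinfeld family with $n$ moving points, or legs, and one fixed point carrying the level structure; see \cite{Ga01} for $n=1$. The set $J$ lists the legs away from the fixed point, and $y$ is the relative position at that point. This picture serves only as motivation.

For $n=0$, \eqref{eq:order} is the Bruhat order. For $n=1$, the poset $\widehat{\Adm(\mu_1)^K}$ is the single interval of $\CW^K$ consisting of all elements below $(\{1\},1)$.

\subsection{Main results}

\begin{theorem}[Theorem \ref{thm:global}]
For all $\mu_1,\dots,\mu_n$ and all spherical $K$, every interval of $\CW^K$ is graded, EL-shellable and dual EL-shellable. An open interval of length at least two is a sphere if it equals the corresponding interval of $\CW$, and is a ball otherwise.
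\end{theorem}

\begin{theorem}[Theorem \ref{thm:product}]
For all $\mu$, all $y\in\tW$ and all spherical $K$, the poset $\widehat{\Adm(\mu,y)^K}$ is graded, EL-shellable and dual EL-shellable.
\end{theorem}

The dual shellability for $y=1$ is the main combinatorial theorem of \cite{HY25,HSY26}. The case $\mu=0$ goes back to Bj\"orner--Wachs \cite{BW82} and Dyer \cite{Dy93}. It follows that the convolution images above are Cohen--Macaulay, under the usual hypothesis on the characteristic (Theorem \ref{thm:CM}).

We then turn to EKOR strata. The first part of the next result is the conjecture of \cite[\S4.5]{HY25}, restated in \cite{HSY26}. Its proof does not use the classification of data of Coxeter type.

\begin{theorem}[Theorem \ref{thm:Cox} and Proposition \ref{prop:EKOR}]
\leavevmode
\begin{enumerate}
\item If $(\tW,\sigma,\mu,K)$ is of Coxeter type, then $\widehat{{}^K\!\Cox(\mu)}$ is dual EL-shellable.
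\item With the closure order of the EKOR stratification, $\widehat{{}^K\!\Adm(\mu)}$ need not be shellable. It can fail to be Cohen--Macaulay in type $D_4$.
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}
The shape of our labeling is taken from \cite{HY25,HSY26}: Bruhat edges carry a reflection order, and the new labels are inserted between its two halves. Lin, Liu and Sun \cite{LLS26} use a labeling of the same shape for a different poset, defined by Demazure products in a finite Weyl group.

The new step is the way we verify the labeling. We do not construct the increasing chain of an interval; we count such chains. Summing over increasing chains with labels in the upper half of the order gives an alcove walk basis of the $0$-Hecke algebra. In this basis, moving one leg is multiplication by a Bernstein central element, and that element is the characteristic function of an admissible set. The count is therefore one in every interval. Lexicographic minimality then reduces to intervals of length two.

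For data of Coxeter type, we show that the supports of the elements form a product of antimatroids, each possibly with its top removed. We shell these directly.

\section{Preliminary}

\subsection{Shellability}
A finite poset is \emph{graded} if it has a least and a greatest element and all its maximal chains have the same length. Its \emph{edges} are the covering relations $b\gtrdot a$. Chains are read downward. Given a labeling of the edges by a totally ordered set, a saturated chain is \emph{increasing} if its labels weakly increase. Consider the following conditions on all intervals $[a,b]$ with $a<b$.
\begin{itemize}
\item[(L1)] Exactly one maximal chain of $[a,b]$ is increasing.
\item[(L2)] Its first label is smaller than that of every other edge of $[a,b]$ starting at $b$.
\item[(L3)] Its last label is larger than that of every other edge of $[a,b]$ ending at $a$.
\end{itemize}
A labeling with (L1) and (L2) is a \emph{dual EL-labeling}; by induction, the increasing chain is then lexicographically first. A labeling with (L1) and (L3) becomes an EL-labeling when the order of the labels is reversed.

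\begin{lemma}\label{lem:EL}
Let $P$ be a graded poset with a labeling satisfying \textup{(L1)}.
\begin{enumerate}
\item Suppose that edges with the same upper end have distinct labels. If \textup{(L2)} holds for intervals of length two, then it holds for all intervals. The same is true for lower ends and \textup{(L3)}.
\item Let $P'\subseteq P$ have a least and a greatest element, and contain the increasing chain between any two comparable elements of $P'$. Then $P'$ is graded, its edges are edges of $P$, and each of \textup{(L1)--(L3)} that holds for $P$ holds for $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the lexicographically first maximal chain of an interval has a descent. Replacing these two edges by the increasing chain with the same ends gives an earlier chain, a contradiction. This proves (1) for (L2), and (L3) is symmetric. In (2), the hypothesis forces each edge of $P'$ to be an edge of $P$, and the rest follows.
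\end{proof}

\subsection{The affine Weyl group}
We follow the conventions of \cite{HY25}. Fix a reduced based root datum with roots $\Phi=\Phi^+\sqcup\Phi^-$, coweight lattice $X_*$ and Weyl group $W_0$. Let $2\rho$ be the sum of the positive roots. The group $\tW=X_*\rtimes W_0$ acts on $V=X_*\otimes\mathbb R$.

An affine root $\gamma=(\alpha,k)\in\Phi\times\BZ$ is the function $v\mapsto\langle v,\alpha\rangle+k$ on $V$, and $\alpha$ is its \emph{gradient}. We have
\[
t^\lambda(\alpha,k)=(\alpha,k-\langle\lambda,\alpha\rangle),\qquad
s_{(\alpha,k)}=s_\alpha t^{k\alpha^\vee}=t^{-k\alpha^\vee}s_\alpha .
\]
The set $\Phi_\aff^+$ consists of the affine roots that are positive on the alcove
\[
\mathfrak a=\{v\in V\mid 0<\langle v,\alpha\rangle<1\text{ for all }\alpha\in\Phi^+\}.
\]
Let $\tS$ be the set of simple affine reflections, $\alpha_s$ the simple affine root of $s\in\tS$, and $W_\aff$ the group generated by $\tS$. We write $\ell$ for the length and $\le$ for the Bruhat order, and put $\tW_{\le y}=\{w\mid w\le y\}$. A product $x\cdot y$ is \emph{reduced} if $\ell(xy)=\ell(x)+\ell(y)$.

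A subset $K\subseteq\tS$ is \emph{spherical} if it generates a finite group $W_K$. Its positive roots form $\Phi_K^+\subseteq\Phi_\aff^+$. The sets of minimal representatives for $\tW/W_K$ and $W_K\backslash\tW$ are $\tW^K$ and ${}^K\tW$. For $A\subseteq\tW$ put $A^K=A\cap\tW^K$ and ${}^K\!A=A\cap{}^K\tW$.

Let $\Inv(x)=\{\gamma\in\Phi_\aff^+\mid x\gamma<0\}$. If $x=s_1\cdots s_m\tau$ is a reduced expression with $\ell(\tau)=0$, then $\Inv(x)$ consists of the roots
\begin{equation}\label{eq:beta}
\beta_i=(s_{i+1}\cdots s_m\tau)^{-1}\alpha_{s_i},\qquad 1\le i\le m.
\end{equation}
The gradients occurring in $\Inv(t^\lambda)$ are the $\alpha$ with $\langle\lambda,\alpha\rangle>0$, and $\ell(t^\lambda)=\sum_{\alpha\in\Phi^+}|\langle\lambda,\alpha\rangle|$.

\begin{lemma}\label{lem:cone}
Let $x=ws_\gamma\gtrdot w$ with $\gamma\in\Phi_\aff^+$. Every root in $\Inv(x)$ is a nonnegative linear combination of $\Inv(w)\cup\{\gamma\}$.
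\end{lemma}

\begin{proof}
A reduced expression of $w$ arises from one of $x$ by deleting a letter $s_i$. Then $\gamma=\beta_i$, and $\Inv(w)$ consists of the $\beta_j$ with $j>i$ and the $s_\gamma\beta_j$ with $j<i$. For $j<i$ write $\beta_j=s_\gamma\beta_j+c\gamma$. If $c\ge0$ we are done. If $c<0$, then $w\beta_j<0$ because $w\gamma>0$, so $\beta_j\in\Inv(w)$.
\end{proof}

\subsection{Admissible sets}
For dominant $\mu\in X_*$ and $y\in\tW$ we have, by definition,
\[
\Adm(\mu)=\bigcup_{\lambda\in W_0\mu}\tW_{\le t^\lambda},\qquad \Adm(\mu,y)=\tW_{\le y}\Adm(\mu).
\]
Fix dominant $\mu_1,\dots,\mu_n$. We show in \S\ref{sec:count} that \eqref{eq:order} is a partial order on $\CW$, with rank function
\[
\rk(J,y)=\ell(y)+\sum_{j\in J}\bigl(\langle\mu_j,2\rho\rangle+1\bigr).
\]

\section{Shellings on the global Bruhat order}

\subsection{Reflection orders}
A \emph{reflection order} is a total order $\prec$ on $\Phi_\aff^+$ in which every root that is a positive combination of two distinct roots lies between them. The reverse of a reflection order is again one. We label a Bruhat edge $x\gtrdot xs_\gamma$ by $\gamma\in\Inv(x)$.

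\begin{proposition}[{\cite[\S4, in particular Proposition 4.3]{Dy93}}]\label{prop:Dyer}
For every reflection order, this labeling satisfies \textup{(L1)--(L3)} on every Bruhat interval.
\end{proposition}

Let $\Psi\subseteq\Phi$ be a positive system. Call $\gamma\in\Phi_\aff^+$ \emph{high} if its gradient lies in $\Psi$, and \emph{low} otherwise. A reflection order is \emph{split} by $\Psi$ if all low roots precede all high roots. Its reverse is then split by $-\Psi$. The orders used in \cite{HY25} are those split by $\Phi^+$.

\begin{lemma}\label{lem:order}
Let $K$ be spherical and $y\in\tW^K$. There is a split reflection order in which $\Phi_K^+$ is an initial segment and all roots of $\Inv(y)$ are high.
\end{lemma}

\begin{proof}
For $p\in\mathfrak a$, $p'\in y^{-1}\mathfrak a$ and $\gamma=(\alpha,k)\in\Phi_\aff^+$, put
\[
h(\gamma)=\frac{\gamma(p')}{\gamma(p)}=1-\frac{\langle p-p',\alpha\rangle}{\gamma(p)}.
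\]
Distinct positive affine roots are linearly independent. So, for $(p,p')$ outside countably many hypersurfaces, $h$ is injective and omits the value $1$. Order the roots by decreasing $h$. The value of $h$ at a positive combination of two roots is a weighted average of its values at those roots, so this is a reflection order. It is split by $\Psi=\{\alpha\mid\langle p-p',\alpha\rangle>0\}$, the high roots being those with $h<1$. On $\Inv(y)$ we have $h<0$.

Let $p$ approach a point of $\bar{\mathfrak a}$ at which exactly the roots of $W_K$ vanish. On $\Phi_K^+$ we have $\gamma(p')>0$, so $h\to+\infty$. On the other positive roots $\gamma(p)$ stays uniformly away from $0$, so $h$ is uniformly bounded. Both statements are locally uniform in $p'$. Hence $\Phi_K^+$ comes first for all generic $(p,p')$ in some nonempty open set.
\end{proof}

\subsection{Labeling on $\CW$}\label{sec:label}
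Fix a reflection order split by $\Psi$. We consider two kinds of labeled \emph{steps} in $\CW$:
\begin{itemize}
\item a \emph{root step} $(J,y)\to(J,ys_\gamma)$, where $y\gtrdot ys_\gamma$, has label $\gamma$;
\item a \emph{leg step} $(J,y)\to(J\setminus\{j\},yt^\lambda)$, where $j\in J$, $\lambda\in W_0\mu_j$ and $y\cdot t^\lambda$ is reduced, has label $(j,\lambda)$.
\end{itemize}
Each step lowers $\rk$ by one. A step is determined by its label together with either of its ends.

A total order on an orbit $W_0\mu$ is \emph{$\Psi$-compatible} if $\lambda\prec\lambda'$ whenever $\lambda-\lambda'$ is a positive multiple of $\alpha^\vee$ for some $\alpha\in\Psi$. For example, one may sort by decreasing $\sum_{\alpha\in\Psi}\langle\lambda,\alpha\rangle$. Choose such an order on each $W_0\mu_j$, order the pairs $(j,\lambda)$ lexicographically, and declare
\[
\text{low roots}\ \prec\ \text{pairs }(j,\lambda)\ \prec\ \text{high roots}.
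\]

\begin{theorem}\label{thm:global}
Let $K$ be spherical, and use a split reflection order with initial segment $\Phi_K^+$. Let $P$ be an interval of $\CW^K$.
\begin{enumerate}
\item $P$ is graded, its edges are the steps between its elements, and the above labeling is a dual EL-labeling.
\item $P$ is EL-shellable.
\item Suppose $P$ has length $d\ge2$. The order complex of its proper part is a PL $(d-2)$-sphere if $P$ is also an interval of $\CW$, and a PL $(d-2)$-ball otherwise.
\end{enumerate}
\end{theorem}

By Corollary \ref{cor:prod}(3) below, $\Adm(\mu,y)^K$ depends only on $yW_K$. So there is no loss in taking $y\in\tW^K$.

\begin{theorem}\label{thm:product}
Let $K$ be spherical and $y\in\tW^K$. Choose a reflection order as in Lemma \ref{lem:order}, split by $\Psi$, and a $\Psi$-compatible order on $W_0\mu$. Put
\[
C=\{\lambda\in W_0\mu\mid y\cdot t^\lambda\text{ is reduced and lies in }\tW^K\}.
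\]
For a nonempty initial segment $M$ of $C$, let $A_M=\bigcup_{\lambda\in M}(\tW_{\le yt^\lambda})^K$. Then $A_C=\Adm(\mu,y)^K$, and each $\widehat{A_M}$ is graded, EL-shellable and dual EL-shellable.
\end{theorem}

\begin{remark}
Take $y=1$ and $K=\emptyset$. For $\Psi=\Phi^+$, the compatible orders are the linear extensions of the Bruhat order on $W_0\mu$, and we recover \cite[Theorem 2.3]{HY25}. In this case every $\Psi$ occurs in Lemma \ref{lem:order}. So $M$ may also be any nonempty intersection of $W_0\mu$ with an affine half-space.
\end{remark}

\section{The $0$-Hecke algebra and chains in $\tW$}

\subsection{The $0$-Hecke algebra}
Let $\CH$ be the ring with $\BZ$-basis $T_x$, $x\in\tW$, in which $T_xT_y=T_{xy}$ for reduced products and $T_s^2=-T_s$ for $s\in\tS$. For finite $A\subseteq\tW$ put $T_A=\sum_{x\in A}T_x$, and write $T_{\le y}$ when $A=\tW_{\le y}$.

Note that $(T_s+1)T_x$ is $T_x+T_{sx}$ if $sx>x$, and is $0$ otherwise. If $A$ is a finite lower set, then so are $A\cup sA$ and $A\cup As$, and
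\begin{equation}\label{eq:lower}
(T_s+1)T_A=T_{A\cup sA},\qquad T_A(T_s+1)=T_{A\cup As}.
\end{equation}
Define a linear map $\iota$ by $\iota(T_x)=(-1)^{\ell(x)}T_{\le x}$. Checking on $h=T_x$ with \eqref{eq:lower} gives $\iota(T_sh)=-(T_s+1)\iota(h)$. Equivalently,
\begin{equation}\label{eq:iota}
\iota\bigl((T_s+1)h\bigr)=-T_s\,\iota(h)\qquad(h\in\CH).
\end{equation}

\subsection{Sums over increasing chains}
Fix a reflection order split by $\Psi$. We encode chains by operators, as in \cite{BFP99}. Let $\partial_\gamma T_x=T_{xs_\gamma}$ if $x\gtrdot xs_\gamma$, and $\partial_\gamma T_x=0$ otherwise. Then $\partial_\gamma^2=0$.

Let $R_+$ be the linear operator that applies $1+\partial_\gamma$ for all high $\gamma$, in increasing order. Define $R_-$ in the same way with the low roots. On the span of a finite lower set, only finitely many factors act nontrivially. Condition (L1) in Proposition \ref{prop:Dyer} says that
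\begin{equation}\label{eq:RR}
R_+R_-T_x=T_{\le x}.
\end{equation}

Put $E(x)=R_+T_x$. It is the sum of the $T_w$ for which the increasing chain from $x$ to $w$ has no low label. By (L2),
\begin{equation}\label{eq:N}
E(x)=T_{\le x}-T_{N(x)},\qquad N(x)=\bigcup_{x\gtrdot u\text{ with low label}}\tW_{\le u}.
\end{equation}

Let $\bar R_\pm$ and $\bar E$ be the same objects for the reversed order, and let $ST_x=(-1)^{\ell(x)}T_x$. The operator $S\bar R_-S$ applies $1-\partial_\gamma$ for the originally high roots, in decreasing order. So it is the inverse of $R_+$. By \eqref{eq:RR} we have $\iota=\bar R_+\bar R_-S$, whence $\iota R_+=\bar R_+S$. Exchanging the roles of the two orders gives
\begin{equation}\label{eq:dual}
\iota\bar E(x)=(-1)^{\ell(x)}E(x).
\end{equation}

The next proposition identifies the $E(x)$ with an alcove walk basis at $q=0$; compare \cite{Dy93,Go07}. For such bases, the product formula (2) goes back to \cite{Vi05}. Put $\epsilon(x,s)=1$ if the gradient of $x^{-1}\alpha_s$ lies in $\Psi$, and $\epsilon(x,s)=0$ otherwise.

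\begin{proposition}\label{prop:E}
Let $x\in\tW$, $s\in\tS$ and $\lambda\in X_*$.
\begin{enumerate}
\item $(T_s+\epsilon(x,s))E(x)$ equals $E(sx)$ if $sx>x$, and $0$ otherwise.
\item $E(x)E(t^\lambda)$ equals $E(xt^\lambda)$ if $x\cdot t^\lambda$ is reduced, and $0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $sx>x$. The edge $sx\gtrdot x$ has label $\beta=x^{-1}\alpha_s$.

Assume first that $\beta$ is high. By \eqref{eq:lower} and \eqref{eq:N}, it suffices to show that
\[
N(sx)=N(x)\cup sN(x).
\]
Apart from $x$, the elements covered by $sx$ are the $su$ with $u\lessdot x$ and $su>u$. The edges $sx\gtrdot su$ and $x\gtrdot u$ have the same label. This gives the inclusion $\subseteq$.

For the other inclusion, let $x\gtrdot u$ have low label $\gamma$. We need $\max(u,su)\in N(sx)$, which is clear if $su>u$. So let $su<u$. The edge $u\gtrdot su$ has label $\beta'=-s_\gamma\beta$, and $\beta+\beta'$ is a positive multiple of $\gamma$. As $\gamma\prec\beta$, we get $\beta'\prec\gamma$. Thus $x\gtrdot u\gtrdot su$ is not increasing. The increasing chain $x\gtrdot u'\gtrdot su$ therefore has $u'\ne u$, and its first label is low by (L2). From $su\le u'$ we get $u\le\max(u',su')$. Since $u$ and $u'$ are distinct and of equal length, this forces $su'>u'$ and $u\le su'$. Now $su'\in N(sx)$, so $u\in N(sx)$.

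If $\beta$ is low, it is high for the reversed order, so $\bar E(sx)=(T_s+1)\bar E(x)$. Applying $\iota$ and using \eqref{eq:iota} and \eqref{eq:dual} gives $E(sx)=T_sE(x)$.

Finally, suppose $sx<x$. We have just shown that $E(x)=(T_s+1-\epsilon(x,s))E(sx)$. The claim follows from $T_s(T_s+1)=0$.

(2) If $\ell(x)=0$, this holds because left multiplication by $x$ preserves edges and labels. Translations preserve gradients, so $\epsilon(xt^\lambda,s)=\epsilon(x,s)$ for all $x$ and $s$. The general case now follows from (1) by induction on $\ell(x)$.
\end{proof}

\subsection{Central elements}
For dominant $\mu$ put $Z_\mu=\sum_{\lambda\in W_0\mu}E(t^\lambda)$. The following description of the Bernstein elements at $q=0$ is known in the theory of mod $p$ Hecke algebras; see \cite{Vi05,Ol14,He15,Ca20}. We include a proof in our normalization.

\begin{proposition}\label{prop:Z}
For every split reflection order, $Z_\mu=T_{\Adm(\mu)}$. This element is central in $\CH$.
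\end{proposition}

\begin{proof}
Consider the Hecke algebra over $\BZ[q^{\pm1/2}]$ with $(T_s+1)(T_s-q)=0$, and put $\tilde T_x=q^{-\ell(x)/2}T_x$. Let $\Theta_\lambda=\tilde T_{t^{\lambda+\nu}}\tilde T_{t^\nu}^{-1}$, where $\nu$ and $\lambda+\nu$ are dominant. By Bernstein's theorem \cite[Proposition 3.11]{Lu89}, $\sum_{\lambda\in W_0\mu}\Theta_\lambda$ is central.

Write $\Psi=v\Phi^-$ with $v\in W_0$. Let $\lambda\in W_0\mu$, and let $t^{v\lambda}=s_1\cdots s_m\tau$ be reduced, with roots $\beta_i$ as in \eqref{eq:beta}. Here $m=\langle\mu,2\rho\rangle$. Put $u=vt^\nu$ with $\nu$ sufficiently deep in the dominant chamber. Then $u^{-1}\beta_i<0$ exactly when $\beta_i$ is high. Set $\epsilon_i=1$ in this case and $\epsilon_i=0$ otherwise. The products $v\cdot t^\nu$ and $v\cdot t^{\lambda+\nu}$ are reduced. Multiplying $u$ on the left one letter at a time, we obtain
\[
\tilde T_v\Theta_\lambda\tilde T_v^{-1}=\tilde T_{t^{v\lambda}u}\tilde T_u^{-1}
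=\tilde T_{s_1}^{1-2\epsilon_1}\cdots\tilde T_{s_m}^{1-2\epsilon_m}T_\tau
=q^{-m/2}\prod_{i=1}^m\bigl(T_{s_i}+\epsilon_i(1-q)\bigr)\,T_\tau .
\]
Sum over $\lambda$. By centrality and Proposition \ref{prop:E}(1), the element $q^{m/2}\sum_\lambda\Theta_\lambda$ has coefficients in $\BZ[q]$ and specializes to $Z_\mu$ at $q=0$. So $Z_\mu$ is central and independent of the split order.

Clearly $Z_\mu$ is supported on $\Adm(\mu)$. Let $w\le t^\lambda$ with $\lambda\in W_0\mu$. We compute the coefficient of $T_w$ using two orders supplied by Lemma \ref{lem:order}.

If all of $\Inv(t^\lambda)$ is high, then $E(t^\lambda)=T_{\le t^\lambda}$ by \eqref{eq:N}. So the coefficient is at least one.

Now let all of $\Inv(w)$ be high, and suppose $T_w$ occurs in $E(t^{\lambda'})$. Then $t^{\lambda'}$ is joined to $w$ by a chain with high labels. By Lemma \ref{lem:cone}, all of $\Inv(t^{\lambda'})$ is high. This means that $\lambda'$ is dominant for $\Psi$, which determines it within $W_0\mu$. So the coefficient is at most one.
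\end{proof}

\begin{corollary}\label{cor:prod}
Let $\mu,\nu$ be dominant and $y\in\tW$.
\begin{enumerate}
\item $\Adm(\mu,y)$ is a lower set, it equals $\Adm(\mu)\tW_{\le y}$, and $T_{\Adm(\mu,y)}=T_{\le y}Z_\mu$.
\item $Z_\mu Z_\nu=Z_{\mu+\nu}$ and $\Adm(\mu)\Adm(\nu)=\Adm(\mu+\nu)$.
\item If $s\in K$ and $ys<y$, then $\Adm(\mu,y)^K=\Adm(\mu,ys)^K$.
\end{enumerate}
\end{corollary}

The additivity of admissible sets in (2) is due to He \cite{He16}.

\begin{proof}
(1) If $y=s_1\cdots s_m\tau$ is reduced, then $\tW_{\le y}=\{1,s_1\}\cdots\{1,s_m\}\tau$ and $T_{\le y}=\prod_i(T_{s_i}+1)\,T_\tau$. Apply \eqref{eq:lower} to both sides of $T_{\le y}Z_\mu=Z_\mu T_{\le y}$.

(2) The product $t^\lambda\cdot t^{\lambda'}$ is reduced exactly when $\lambda$ and $\lambda'$ lie in a common closed Weyl chamber. Such pairs in $W_0\mu\times W_0\nu$ are the $(v\mu,v\nu)$, and addition maps them bijectively to $W_0(\mu+\nu)$. Proposition \ref{prop:E}(2) gives the first identity.

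For $\lambda\in W_0\mu$, choose an order with $E(t^\lambda)=T_{\le t^\lambda}$. The same computation and (1) show that $\Adm(\nu,t^\lambda)\subseteq\Adm(\mu+\nu)$. The union of these lower sets contains every $t^{v(\mu+\nu)}$, which gives the second identity.

(3) By (1), $\Adm(\mu,y)=\Adm(\mu,ys)\{1,s\}$. If $w\in\tW^K$ lies in this set, then $w$ or $ws$ lies in the lower set $\Adm(\mu,ys)$. Since $w<ws$, so does $w$.
\end{proof}

\section{Proof of Theorems \ref{thm:global} and \ref{thm:product}}

\subsection{Uniqueness of the increasing chain}\label{sec:count}
Corollary \ref{cor:prod}(1) and (2) show that \eqref{eq:order} is transitive. It is clearly reflexive and antisymmetric, and its intervals are finite.

Define a linear operator $L_j$ on $\CH$ by
\[
L_jT_x=\sum_{\lambda\in W_0\mu_j,\ x\cdot t^\lambda\text{ reduced}}T_{xt^\lambda}.
\]
By Proposition \ref{prop:E}(2),
\begin{equation}\label{eq:key}
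R_+(L_jh)=R_+(h)\,Z_{\mu_j}\qquad(h\in\CH).
\end{equation}

Let $I\subseteq J$ and $J\setminus I=\{j_1<\dots<j_r\}$. An increasing sequence of steps from $(J,y)$ to $(I,w)$ consists of low root steps, then leg steps for $j_1,\dots,j_r$ in this order, and then high root steps. Two consecutive steps never have the same label. Hence the number of such sequences is the coefficient of $T_w$ in
\[
R_+L_{j_r}\cdots L_{j_1}R_-T_y
=(R_+R_-T_y)\,Z_{\mu_{j_1}}\cdots Z_{\mu_{j_r}}
=T_{\le y}\,Z_{\mu_{J\setminus I}}
=T_{\Adm(\mu_{J\setminus I},y)}.
\]
Here we used \eqref{eq:key}, \eqref{eq:RR} and Corollary \ref{cor:prod}. So the number is one whenever $(I,w)\le(J,y)$.

Every step is a relation in $\CW$ that lowers $\rk$ by one, and we have just written every relation as a sequence of steps. Therefore the edges of $\CW$ are the steps, all intervals are graded, and (L1) holds. This argument applies to every split reflection order and every numbering of the legs. Reversing both shows that each interval also has exactly one decreasing maximal chain.

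\subsection{Lexicographic minimality}\label{sec:lex}
By \S\ref{sec:count}, an interval $[(I,w),(J,y)]$ of length two has exactly two maximal chains, one increasing and one decreasing. We check (L2) for it.

If $I=J$, this is Proposition \ref{prop:Dyer}. If $J\setminus I=\{j<j'\}$, the increasing chain starts with leg $j$ and the decreasing chain with leg $j'$.

Let $J\setminus I=\{j\}$. The increasing chain has type (low, leg) or (leg, high). The decreasing chain has type (high, leg) or (leg, low). So (L2) is clear unless both start with a leg step. In that case
\[
t^\lambda s_\gamma=t^{\lambda'}s_{\gamma'},
\]
where $\lambda,\gamma$ belong to the increasing chain, $\gamma$ is high and $\gamma'$ is low. Comparing linear parts gives $\gamma=(\alpha,k)$ and $\gamma'=(-\alpha,k')$ with $\alpha\in\Psi$. Both roots are positive, so $k+k'>0$. Comparing translation parts gives $\lambda-\lambda'=(k+k')\alpha^\vee$. Thus $\lambda\prec\lambda'$, as required. By Lemma \ref{lem:EL}(1), (L2) holds throughout $\CW$.

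Now reverse the chosen order on each $W_0\mu_j$, and change nothing else. We call this the \emph{second labeling}. It has the same increasing chains, since a chain uses each leg at most once.

We check (L3) for the second labeling in length two. As before, the only case that is not immediate has $J\setminus I=\{j\}$ and both chains ending with a leg step. Then
\[
s_{(-\alpha,k)}t^\lambda=s_{(\alpha,k')}t^{\lambda'},\qquad\alpha\in\Psi,
\]
with the increasing chain on the left. Again $\lambda-\lambda'=(k+k')\alpha^\vee$, so $\lambda$ now comes after $\lambda'$. By Lemma \ref{lem:EL}(1), the second labeling satisfies (L3) throughout $\CW$.

\subsection{Parahoric level}
Let $\Phi_K^+$ be an initial segment of the reflection order. If it is nonempty, there are infinitely many low roots. So $\Phi_K^+$ is an initial segment of the whole set of labels.

Let $(I,w)\le(J,y)$ lie in $\CW^K$. We claim that the increasing chain between them lies in $\CW^K$. Otherwise it passes through some $(J',u)$ with $us<u$ and $s\in K$. By Corollary \ref{cor:prod}(3), we have $(I,w)\le(J',us)$. By (L2), the edge of the chain leaving $(J',u)$ has label at most $\alpha_s$. Hence the first label of the chain lies in $\Phi_K^+$. This is impossible, since $\Inv(y)\cap\Phi_K^+=\emptyset$.

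Lemma \ref{lem:EL}(2), applied to the two labelings, gives parts (1) and (2) of Theorem \ref{thm:global}.

The order complexes in (3) are thus shellable \cite{Bj80}. Every interval of length two has exactly two middle elements in $\CW$, and at most two in $\CW^K$. By \cite[Fact A2.4.3]{BB05}, the complexes are PL spheres for $\CW$, and PL spheres or balls for $\CW^K$. A sphere has no proper subcomplex that is a sphere of the same dimension. This proves (3). \qed

\subsection{Products}
We prove Theorem \ref{thm:product}. Take $n=1$ and $\mu_1=\mu$. Identify $\hat1$ with $(\{1\},y)$, and $w\in\Adm(\mu,y)^K$ with $(\emptyset,w)$.

The increasing chain from $\hat1$ to $w$ lies in $\CW^K$. It contains one leg step, and only low root steps can precede that step. But all roots of $\Inv(y)$ are high, so no low root step starts at $\hat1$. The chain therefore begins with a leg step to some $yt^\lambda$ with $\lambda\in C$. This proves $A_C=\Adm(\mu,y)^K$.

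By (L2), $\lambda$ is the first element of $C$ with $w\le yt^\lambda$. If $w\in A_M$, then $\lambda\in M$, and the chain lies in $\widehat{A_M}$. Increasing chains between elements of $A_M$ also stay in $A_M$, because it is a lower set of $\tW^K$. Apply Lemma \ref{lem:EL}(2) to the two labelings. \qed

\subsection{A consequence for cosets}
For $y=1$, the following result is due to He and Yu \cite{HY24}.

\begin{corollary}\label{cor:coset}
Let $L\subseteq\tS$ be spherical. Every nonempty set $\Adm(\mu,y)\cap wW_L$ has a greatest element.
\end{corollary}

\begin{proof}
We may assume $w\in\tW^L$. Reversing an order from Lemma \ref{lem:order} gives a split order for which $\Phi_L^+$ is a final segment of the labels. Work in $\CW$ with $n=1$ and $\mu_1=\mu$.

Let $m$ be maximal in the given set. By maximality, the increasing chain from $(\{1\},y)$ to $(\emptyset,m)$ does not end with a label in $\Phi_L^+$. The increasing chain from $m$ to $w$ stays in $wW_L$, so all its labels lie in $\Phi_L^+$. Their concatenation is therefore the unique increasing chain from $(\{1\},y)$ to $(\emptyset,w)$. It determines $m$, as the end of its last edge with label outside $\Phi_L^+$.
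\end{proof}

\section{EKOR posets}

Let $\sigma$ be an automorphism of $\tW$ preserving $\tS$, and let $K$ be spherical. Let $\tau$ be the element of length zero in $\Adm(\mu)$, and put $\delta=\mathrm{Ad}(\tau)\circ\sigma$. For $x\in W_\aff$, let $\supp_\sigma(x\tau)$ be the union of the $\delta$-orbits in $\tS$ that meet the support of $x$.

Following \cite[\S4.5]{HY25}, let ${}^K\!\Adm(\mu)_0$ be the set of $w\in{}^K\!\Adm(\mu)$ with $\supp_\sigma(w)$ spherical. Let ${}^K\!\Cox(\mu)$ be its subset of elements $x\tau$ such that a reduced expression of $x$ has at most one letter from each $\delta$-orbit. The datum $(\tW,\sigma,\mu,K)$ is of \emph{Coxeter type} if these two sets coincide. We order them by the Bruhat order. As noted in \cite{HY25}, for Coxeter type this is the closure order of the strata, by \cite[Proposition 2.8]{GHN24}.

\begin{theorem}\label{thm:Cox}
If $(\tW,\sigma,\mu,K)$ is of Coxeter type, then $\widehat{{}^K\!\Cox(\mu)}$ is graded and dual EL-shellable.
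\end{theorem}

\subsection{Signed shellings}
Let $Q$ be a poset with a least element such that $\widehat Q$ is graded. A \emph{signed shelling} of $Q$ consists of a total order on its maximal elements and a labeling of its edges by nonzero real numbers. We require (L1) and (L2) on all intervals of $Q$, and also:
\begin{itemize}
\item[(S)] for $w\le x$ with $x$ maximal, the increasing chain from $x$ to $w$ has no negative label if and only if $x$ is the first maximal element above $w$.
\end{itemize}

\begin{lemma}\label{lem:signed}
If $Q$ has a signed shelling, then $\widehat Q$ has a dual EL-labeling by real numbers. If $Q$ and $Q'$ have signed shellings, then so does $Q\times Q'$.
\end{lemma}

\begin{proof}
Label the edges $\hat1\gtrdot x$ by numbers very close to $0$, increasing with $x$. Then (S) gives (L1) and (L2) for the intervals $[w,\hat1]$.

For the product, rescale so that the two sets of labels are disjoint. Label each edge by its label in the factor that changes. The only increasing chain of a product interval is the merge of the increasing chains of the two factors, and it satisfies (L2). Condition (S) holds for the lexicographic order on maximal elements.
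\end{proof}

\subsection{Antimatroids}
An \emph{antimatroid} on a finite set $O$ is a family $\CA$ of subsets that contains $\emptyset$ and $O$, is closed under unions, and is \emph{accessible}: every nonempty member has an element whose removal leaves a member. The complements of its members form a convex geometry in the sense of \cite{EJ85}.

Let $F\subseteq G$ be members. Taking the union of $F$ with an accessible chain for $G$ gives a chain from $G$ to $F$ that removes one element at a time. Thus $\CA$ is graded by cardinality, and $[F,G]$ is isomorphic to an antimatroid on $G\setminus F$.

\begin{lemma}\label{lem:anti}
Every antimatroid $\CA$ on $O$ has a dual EL-labeling by real numbers. If $O\neq\emptyset$, then $\CA\setminus\{O\}$ has a signed shelling.
\end{lemma}

\begin{proof}
We use induction on $r=|O|$, the case $r=0$ being trivial. By Lemma \ref{lem:signed}, it suffices to prove the second assertion.

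Number the elements $e_1,\dots,e_r$ so that every $F_i=\{e_1,\dots,e_i\}$ lies in $\CA$. For $G\in Q=\CA\setminus\{O\}$, put $m(G)=\min\{i\mid e_i\notin G\}$. The fiber $Q_i=m^{-1}(i)$ is the interval from $F_{i-1}$ to the largest member not containing $e_i$. By induction it has a dual EL-labeling, which we shift so that all its labels are negative. Every other edge of $Q$ has the form $G\gtrdot G\setminus\{e_j\}$ with $j<m(G)$. We give it the label $1/j$.

Let $F\subseteq G$ in $Q$. Put $i=m(G)$ and $H=F\cup F_{i-1}\in Q_i$. An increasing chain from $G$ to $F$ first uses negative edges, and so stays in $Q_i$. It then removes only elements $e_j$ with $j<i$, in decreasing order of $j$. So it must be the increasing chain from $G$ to $H$ in $Q_i$, followed by the distinct sets among $F\cup F_{i-1},\dots,F\cup F_0$. This chain is indeed increasing, which proves (L1).

The negative edges of $[F,G]$ starting at $G$ all lie in $[H,G]$. If $H\ne G$, then (L2) follows from (L2) for $Q_i$. If $H=G$, there are no such edges, and the chain first removes the element of $G\setminus F$ with the largest index. So (L2) holds in this case too.

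The maximal elements of $Q$ have the form $G=O\setminus\{e_i\}$. Order them by decreasing $i$. The chain from such a $G$ to $F$ has no negative label exactly when $F\cup F_{i-1}=O\setminus\{e_i\}$, that is, when $i$ is the largest index with $e_i\notin F$. For this largest index, $O\setminus\{e_i\}=F\cup F_{i-1}$ does belong to $Q$, so it is the first maximal element above $F$. This proves (S).
\end{proof}

\subsection{Proof of Theorem \ref{thm:Cox}}
Put $P={}^K\!\Cox(\mu)={}^K\!\Adm(\mu)_0$. Let $O$ be the set of $\delta$-orbits in $\tS$. We identify $\delta$-stable subsets of $\tS$ with subsets of $O$, and write $F(w)\subseteq O$ for $\supp_\sigma(w)$. Then $\ell(w)=|F(w)|$ for all $w\in P$.

Let $L\subseteq\tS$ be $\delta$-stable and spherical. Since $W_L\tau=\tau W_{\tau^{-1}L\tau}$, Corollary \ref{cor:coset} gives a greatest element $m_L$ of $\Adm(\mu)\cap W_L\tau$. Let $c_L$ be the minimal element of $W_Km_L$. We have $c_L\le m_L$, and the projection to ${}^K\tW$ preserves the Bruhat order. So $c_L$ is the greatest element of $P\cap W_L\tau$.

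Let $w\in P$ and $L=\supp_\sigma(w)$. Then $w\le c_L$ and $\ell(c_L)=|F(c_L)|\le|F(w)|=\ell(w)$, so $w=c_L$. It follows that, for $w'\in P$,
\[
w'\le w\iff F(w')\subseteq F(w).
\]
Thus $P$ is isomorphic to $\CF=\{F(w)\mid w\in P\}$, ordered by inclusion. Moreover, if the union $L$ of two members of $\CF$ is spherical, then $L=F(c_L)$ is a member.

If $x\tau\in P$ and $x=x'\cdot x''$ is reduced in $W_\aff$, then $x'\tau\in P$. In particular, $\CF$ is accessible.

Write $O=O_1\sqcup\dots\sqcup O_k$ according to the $\delta$-orbits of connected components of the affine Dynkin diagram. A subset of $O$ is spherical exactly when it contains no $O_i$. Letters from different $O_i$ commute, so the previous paragraph shows that $F\cap O_i\in\CF$ for $F\in\CF$. Together with closure under spherical unions, this gives
\[
\CF\cong\CF_1\times\dots\times\CF_k,\qquad\CF_i=\{F\in\CF\mid F\subseteq O_i\}.
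\]

Let $U_i$ be the union of the members of $\CF_i$. If $U_i\ne O_i$, then $\CF_i$ is an antimatroid on $U_i$. Shifting its dual EL-labeling to positive values gives a signed shelling.

If $U_i=O_i$, then $\CF_i\sqcup\{O_i\}$ is closed under unions. Successive unions with accessible chains lead from $\emptyset$ to $O_i$ one element at a time. So this family is an antimatroid, and $\CF_i$ has a signed shelling by Lemma \ref{lem:anti}.

The theorem now follows from Lemma \ref{lem:signed}. \qed

\subsection{The poset of all EKOR strata}
For $\sigma$-stable $K$, the closure order of the EKOR stratification \cite{HeR17} is the order on ${}^K\!\Adm(\mu)$ in which $u\le_{K,\sigma}v$ if $xu\sigma(x)^{-1}\le v$ for some $x\in W_K$. For $K=\emptyset$ it is the Bruhat order. The theorem of \cite{HY25} does not extend to this order.

\begin{proposition}\label{prop:EKOR}
Let $\Phi$ be of type $D_4$, with highest root $\theta$ and branch node $s$. Let $\sigma=\mathrm{id}$, $K=\{s\}$ and $\mu=\theta^\vee$. Then $({}^K\!\Adm(\mu),\le_{K,\sigma})$ has an open interval whose order complex is one-dimensional and disconnected. In particular, the augmented poset is neither Cohen--Macaulay nor dual EL-shellable.
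\end{proposition}

\begin{proof}
Let $a,b,c$ be the other finite simple reflections, and put $g=abc$. The expression $s_\theta=sgsgs$ is reduced and $s_\theta<t^{\theta^\vee}$. So $gs$ and $gsg$ lie in ${}^K\!\Adm(\mu)$. Let $U$ be the open interval between them. Here $u\le_{K,\sigma}v$ means that $u\le v$ or $sus\le v$. Strict relations increase length, so the elements of $U$ have length $5$ or $6$. Each lies above $gs$ or $sg$ in the Bruhat order.

The elements of $\tW_{\le gsg}$ involving $s$ are the $psq$ with $p,q\in\langle a,b,c\rangle$. These are distinct and reduced, and $psq\le p'sq'$ exactly when $p\le p'$ and $q\le q'$. Computing $qsp(\alpha_s)$ shows that $s$ is a left descent of $psq$ exactly when $\ell(p)\le1$ and $p\le q$.

Suppose $u\in U$ and $sus\le v\le gsg$, but $u\not\le v$. Since $su>u$ and $u\not\le sus$, we must have $us<u$. So $sus$ has left descent $s$, has the same length as $u$, and involves $a,b,c$. By the previous paragraph,
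\begin{equation}\label{eq:D4}
sus=psg\quad\text{for some }p\in\{a,b,c\}.
\end{equation}
Write $u_p=spsgs$. Taking $v=gsg$ shows that $U\subseteq X\cup Y$, where
\[
X=\{gsq\mid 1<q<g\},\qquad Y=\{psg\mid\ell(p)=2\}\cup\{u_a,u_b,u_c\}.
\]
We have $u_a=asbcs$ and $u_a^{-1}\alpha_b=\alpha_c$. So $b$ is not a left descent of $u_a$, whereas it is one for every element of $X$. By symmetry, $X\cap Y=\emptyset$. The elements of $U$ of length $5$ that are Bruhat below $gsg$ all lie in $X$, so no $u_p$ is among them.

Now let $u<_{K,\sigma}v$ in $U$. Then $\ell(u)=5$, $\ell(v)=6$ and $v\le gsg$. If $u\in X$, then $u\le v$ by \eqref{eq:D4}, so $v\in X$. If $u=u_p$, then $psg\le v$, so $v\in Y$. Hence no relation joins $X$ to $Y$. Finally, $U$ contains the chain $gsab>gsa$ in $X$ and the element $absg$ of $Y$.
\end{proof}

\section{Cohen--Macaulayness of convolution images}

Let $G$ be a split reductive group with the given root datum, over an algebraically closed field of characteristic $p>0$ not dividing $|\pi_1(G_{\mathrm{der}})|$. Let $\mathrm{Fl}_K$ be its partial affine flag variety of level $K$, with Schubert varieties $S_w$ for $w\in\tW^K$. These are Cohen--Macaulay and compatibly Frobenius split \cite[\S\S8--9]{PR08}. In particular, intersections of unions of Schubert varieties are reduced. An \emph{admissible locus} is a union $\bigcup_{w\in\Adm(\mu)}S_w$ in $\mathrm{Fl}_\emptyset$.

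\begin{theorem}\label{thm:CM}
\leavevmode
\begin{enumerate}
\item In the setting of Theorem \ref{thm:product}, the reduced union $\bigcup_{\lambda\in M}S_{yt^\lambda}\subseteq\mathrm{Fl}_K$ is Cohen--Macaulay of dimension $\ell(y)+\langle\mu,2\rho\rangle$.
\item Let each of $Y_1,\dots,Y_r\subseteq\mathrm{Fl}_\emptyset$ be a Schubert variety or an admissible locus. Then the reduced image of the convolution map $Y_1\tilde\times\cdots\tilde\times Y_r\to\mathrm{Fl}_K$ is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=\ell(y)+\langle\mu,2\rho\rangle$. Since $\widehat{A_M}$ is dual EL-shellable, $A_M$ is an $N$-Cohen--Macaulay poset in the sense of G\"ortz; see \cite[\S1.2]{HY25}. Given the two geometric facts above, a union of Schubert varieties indexed by such a poset is Cohen--Macaulay of dimension $N$ \cite[Proposition 4.24]{Go01}. This proves (1).

The image in (2) is indexed by the product of the index sets of the $Y_i$, intersected with $\tW^K$. By Corollary \ref{cor:prod}, this is $\Adm(\mu,y)^K$, where $\mu$ is the sum of the coweights of the admissible loci and $y$ is the Demazure product of the indices of the Schubert varieties. Replace $y$ by the minimal element of $yW_K$ and apply (1) with $M=C$.
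\end{proof}

\end{document}
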